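\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerinformal}{Theorem}
\newenvironment{informal}[1]
  {\renewcommand\theinnerinformal{#1 (Informal)}\innerinformal}
  {\endinnerinformal}

\title{A Short Proof of the Uniqueness of Determinant Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A peer prediction mechanism can reward truthful reports by paying an unbiased estimate of a \emph{mutual information}, a measure of dependence that garbling cannot increase. \citet{ABCHVW-26} proved that, for binary reports and four or five samples, the only such measure is the Determinant Mutual Information (DMI), up to scaling. Their proof rests on two applications of Hilbert's Nullstellensatz. We replace it with a short, self-contained argument whose only tool is the first-order condition at a minimum of a function of one variable.

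We also show by convexity that three samples are too few on every alphabet. Finally, we use long division in one variable to recover the extension to larger alphabets due to \citet{K-26}.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Peer prediction} \citep{MRZ-05} rewards agents for reports that cannot be verified, using other agents' reports as the only evidence. In the \emph{multi-task} setting \citep{DG-13}, two agents answer $k$ similar questions, so the mechanism sees $k$ samples from the joint distribution $F$ of their reports. Following \citet{KS-19}, the designer arranges for the expected payment to be a \emph{mutual information} $G(F)$. This asks for two things:
\begin{enumerate}
\item the \emph{data processing inequality}: neither agent can raise $G$ by garbling her signal;
\item \emph{zero on independent play}: $G$ vanishes when the reports are independent.
\end{enumerate}
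\citet{K-20} showed that $\det(F)^2$, which we call DMI, has both properties and can be estimated without bias from four samples when reports are binary. The main theorem of \citet{ABCHVW-26} is a converse: with four or five samples, the designer has no other choice. This paper gives an elementary proof of that theorem.

\subsection{Results}\label{sec:results}

\begin{informal}{\ref{thm:unique}}
With binary reports and $4$ or $5$ samples, the mutual informations that have an unbiased estimator are the non-negative multiples of DMI.
\end{informal}

The proof comes from a choice of coordinates. Describe a $2\times2$ distribution by its two marginals $x,y$ and its top-left entry $z$. Then $\det F=z-xy$, which is monic and linear in $z$. For fixed marginals, $G$ is a non-negative polynomial in $z$ that vanishes at $z=xy$. Its expansion about that point therefore starts at $(z-xy)^2$. What remains has degree at most one, and symmetry makes it constant.

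The proof uses no ideals, complex varieties, irreducibility or unique factorization. Together with the standard facts it needs, which we also prove, it takes less than a page.

The companion lower bound of \citet{ABCHVW-26} has an even shorter proof, which applies to all alphabets at once: for three samples, the zeros of $G$ inside the simplex form a convex set.

\begin{informal}{\ref{thm:three}}
With at most $3$ samples, only the zero mutual information has an unbiased estimator.
\end{informal}

The proof of Theorem~\ref{thm:unique} also extends beyond binary reports. The polynomial $\det(F+tI)$ is monic in $t$, and it can take the place of $z-xy$. This gives a short route to the following result of \citet{K-26}.

\begin{informal}{\ref{thm:general}}
If both agents have $n$ reports, a nonzero mutual information needs $2n$ samples, and DMI is unique at $2n$ and $2n+1$ samples. If the alphabet sizes differ, no fixed number of samples suffices.
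\end{informal}

All three statements are known. Our contribution is the proofs.

\subsection{Related Work}\label{sec:related}

\paragraph{The original proof.}
\citet{ABCHVW-26} pass to complex matrices and apply the strong Nullstellensatz to the ideal of $2\times2$ minors, obtaining one factor of $\det F$. They differentiate to show that the quotient vanishes on independent play, and apply the same theorem again to obtain a second factor. This route needs two further facts, which are standard but are not proved there. One is that the ideal is radical. The other is that vanishing on independent distributions forces vanishing on the whole complex variety.

We keep two of their ideas: non-negativity forces a derivative to vanish, and relabeling removes the last linear factor. Everything else is replaced by one substitution. Their three-sample theorem is stated for all alphabets but argued through the binary factorization. Our proof of it needs no factorization.

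\paragraph{Larger alphabets.}
\citet{K-26} proves that, for $n\le m$, every polynomial row mutual information on $n\times m$ distributions lies in the square of the ideal of maximal minors, modulo the constraint that the entries sum to one. Taking $n=m=2$ gives a second proof of the factorization behind Theorem~\ref{thm:unique}, as a special case of a considerably longer development. Our binary proof uses none of that work.

For Theorem~\ref{thm:general} we borrow Kong's zero-row theorem and its proof (Lemma~\ref{lem:zero-row}), as well as the idea of propagating it by garbling. We then finish by counting eigenvalues. We do not recover the ideal membership for $n<m$, or Kong's results on non-polynomial measures.

\paragraph{Unbiased estimation.}
The link between unbiased estimators and polynomials is classical \citep{H-46}. \citet{K-22} uses it to construct polynomial mutual informations other than DMI. Taylor expansion and division by a monic polynomial are textbook tools, and we claim only their use here.

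\section{Model and Preliminaries}\label{sec:model}

We use the model of \citet{ABCHVW-26}. The row player reports in $[n]=\{1,\dots,n\}$ and the column player in $[m]$, where $n,m\ge2$. A \emph{joint distribution} is a non-negative $n\times m$ matrix $F$ whose entries sum to one. It is \emph{independent} if it has rank one, and \emph{positive} if all its entries are positive. A row garbling replaces $F$ by $SF$, where $S$ is an $n\times n$ column-stochastic matrix. A column garbling replaces $F$ by $FT$, where $T$ is an $m\times m$ row-stochastic matrix.

\begin{definition}[Mutual information]
A real function $G$ on joint distributions is a \emph{mutual information} if
\begin{enumerate}
\item $G(SF)\le G(F)$ for every $F$ and every row garbling $S$;
\item $G(FT)\le G(F)$ for every $F$ and every column garbling $T$;
\item $G(F)=0$ for every independent $F$.
\end{enumerate}
It is a \emph{row mutual information} if it satisfies (1) and (3).
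\end{definition}

\begin{definition}[Unbiased estimator]
A function $g:([n]\times[m])^k\to\R$ is a \emph{$k$-sample unbiased estimator} of $G$ if $\E[g(X_1,\dots,X_k)]=G(F)$ for every $F$, where $X_1,\dots,X_k$ are drawn independently from $F$.
\end{definition}

The existence half of the uniqueness theorem is the following.

\begin{proposition}[\citealp{K-20}]\label{prop:dmi}
For $n=m$, the function $\det(F)^2$ is a mutual information, and it has a $k$-sample unbiased estimator for every $k\ge2n$.
\end{proposition}

\begin{proof}
A probability vector has Euclidean norm at most one, so Hadamard's inequality gives $|\det S|,|\det T|\le1$. Axioms (1) and (2) follow because the determinant is multiplicative, and (3) is clear. The statistic $\sum_{\pi}\operatorname{sgn}(\pi)\prod_{i=1}^n\mathbf 1[X_i=(i,\pi(i))]$, summed over permutations $\pi$ of $[n]$, has mean $\det F$. Multiply it by the same statistic of the next $n$ samples.
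\end{proof}

\section{Mutual Informations with Fixed-Sample Estimators}\label{sec:fixed}

Section~\ref{sec:basic} records three standard consequences of the definitions. Section~\ref{sec:small} proves the main theorem and the three-sample bound from these alone. Section~\ref{sec:large}, on larger alphabets, is not needed for either result.

\subsection{Polynomiality, Non-negativity and Symmetry}\label{sec:basic}

\begin{observation}\label{obs:basic}
Let $G$ be a mutual information with a $k$-sample unbiased estimator $g$. Then
\begin{enumerate}
\item[(a)] $G$ is given by a homogeneous polynomial of degree $k$ in the entries of $F$, possibly the zero polynomial;
\item[(b)] $G\ge0$;
\item[(c)] $G$ is unchanged by permuting the rows or the columns of $F$.
\end{enumerate}
Parts (a) and (b) also hold for row mutual informations.
\end{observation}

\begin{proof}
For (a), write out the expectation:
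\[
G(F)=\sum_{(i_1,j_1),\dots,(i_k,j_k)}g\big((i_1,j_1),\dots,(i_k,j_k)\big)\,F_{i_1j_1}\cdots F_{i_kj_k}.
\]
For (b), the row garbling that always reports $1$ makes $F$ independent, so $G(F)\ge0$. For (c), a permutation and its inverse are both garblings.
\end{proof}

\subsection{Uniqueness of DMI with Few Samples}\label{sec:small}

We begin with the lower bound.

\begin{theorem}[Three samples are too few]\label{thm:three}
On any alphabets, a mutual information with a $k$-sample unbiased estimator, where $k\le3$, is identically zero.
\end{theorem}

\begin{proof}
Let $Z$ be the set of positive distributions at which $G$ vanishes, and take $F_0,F_1\in Z$. The polynomial $t\mapsto G((1-t)F_0+tF_1)$ has degree at most $3$ and is non-negative on an open interval containing $[0,1]$. Its roots $0$ and $1$ are therefore both multiple, so it is zero. Hence $Z$ is convex.

Every point mass is a limit of positive independent distributions, and these lie in $Z$. So the closure of $Z$ is the whole simplex, and $G=0$ by continuity.
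\end{proof}

We now prove the main theorem.

\begin{theorem}[DMI is unique at four and five samples]\label{thm:unique}
Let $n=m=2$ and $k\in\{4,5\}$. The mutual informations with a $k$-sample unbiased estimator are exactly the functions $c\det(F)^2$ with $c\ge0$.
\end{theorem}

\begin{proof}
These functions qualify by Proposition~\ref{prop:dmi}. Conversely, let $G$ qualify, and write
\[
F=\begin{pmatrix}z&x-z\\ y-z&1-x-y+z\end{pmatrix},\qquad\text{so that}\qquad\det F=z-xy.
\]
By Observation~\ref{obs:basic}(a), $G$ is a polynomial in $x,y,z$ of degree at most $5$. Expanding it in $z$ about the point $xy$ gives polynomials $A,B,L$ with
\[
G=A(x,y)+B(x,y)\,(z-xy)+L(x,y,z)\,(z-xy)^2 .
\]
Fix $0<x,y<1$. At $z=xy$ the distribution $F$ is independent and positive. So $G$ is zero there, and by Observation~\ref{obs:basic}(b) it is non-negative for all nearby $z$ on both sides. Thus $A(x,y)=B(x,y)=0$. This holds on an open square, so $A$ and $B$ are the zero polynomial.

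Now $G=L\cdot(z-xy)^2$. The second factor has degree $4$, so $L$ has degree at most $1$, that is, $L$ is an affine function of $F$. Suppose $\det F\neq0$. Swapping the rows or the columns changes neither $G$ nor $\det(F)^2$, so $L$ takes the same value on all four relabelings of $F$. Their average is the uniform distribution $U$, so $L(F)=L(U)$. Hence $G(F)=L(U)\det(F)^2$, and both sides are zero when $\det F=0$. Finally, $L(U)\ge0$ because $G\ge0$.
\end{proof}

The choice $c=16$ is the normalization of \citet{ABCHVW-26}, under which the largest value is $1$.

The proof shows where each hypothesis enters. At $k=4$ the factor $L$ is already constant, so symmetry is not needed. At $k=5$ both data processing inequalities matter: $\det(F)^2(F_{11}+F_{21})$ is a row mutual information of degree five, since row garblings preserve column sums. At $k=6$ the factor $L$ may be quadratic and the averaging step fails. Indeed, \citet{ABCHVW-26} exhibit a second mutual information there.

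\subsection{Larger Alphabets}\label{sec:large}

In this subsection we identify $G$ with the homogeneous polynomial of Observation~\ref{obs:basic}(a), defined on all of $\R^{n\times m}$. By homogeneity, the axioms and the inequality $G\ge0$ extend to non-negative matrices of any total mass.

For binary reports, $G$ vanishes on singular distributions by axiom. In general this has to be derived, starting from the next lemma. Its proof is in Appendix~\ref{app:omitted}.

\begin{lemma}[Zero rows; \citealp{K-26}]\label{lem:zero-row}
A row mutual information with a fixed-sample unbiased estimator vanishes on every non-negative matrix whose last row is zero.
\end{lemma}

\begin{lemma}[Low rank]\label{lem:rank}
If $G$ is a row mutual information with a fixed-sample unbiased estimator, then $G$ and its gradient vanish at every real matrix of rank less than $n$.
\end{lemma}

\begin{proof}
Such a matrix is a product $AB$ with $A\in\R^{n\times(n-1)}$ and $B\in\R^{(n-1)\times m}$. Both $G(AB)$ and $(\nabla G)(AB)$ are polynomial in $(A,B)$, so it suffices to treat positive $A$ and $B$. After rescaling the rows of $B$, we may assume that the columns of $A$ sum to one.

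Append a probability vector to $A$ as a last column, and append a zero row to $B$. This exhibits $AB$ as a row garbling of a matrix whose last row is zero, so $0\le G(AB)\le0$ by Lemma~\ref{lem:zero-row}. Since $AB$ is positive, it is a local minimum of $G$, and the gradient vanishes there.
\end{proof}

The expansion about $z=xy$ now becomes a long division.

\begin{lemma}[Division by the squared determinant]\label{lem:divide}
If $n=m$ and $G$ is a row mutual information with a fixed-sample unbiased estimator, then $G(F)=L(F)\det(F)^2$ for some polynomial $L$.
\end{lemma}

\begin{proof}
Let $I$ be the identity matrix. Since $\det(F+tI)^2$ is monic of degree $2n$ in $t$, long division in $t$ gives
\[
G(F+tI)=Q(F,t)\det(F+tI)^2+R(F,t).
\]
Here $Q$ and $R$ are polynomials in $t$ and the entries of $F$, and $R$ has degree less than $2n$ in $t$.

Suppose $F$ has $n$ distinct real eigenvalues. By Lemma~\ref{lem:rank}, each of the $n$ roots of $\det(F+tI)$ is a multiple root of $G(F+tI)$, and hence of $R(F,\cdot)$. So $R(F,\cdot)=0$. This applies to every $F$ in a neighborhood of $\operatorname{diag}(1,\dots,n)$, so $R$ is the zero polynomial. Set $t=0$.
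\end{proof}

\begin{theorem}[General alphabets; \citealp{K-26}]\label{thm:general}
Let $G$ be a mutual information with a $k$-sample unbiased estimator. If $n\ne m$ or $k<2n$, then $G=0$. If $n=m$ and $k\in\{2n,2n+1\}$, then $G(F)=c\det(F)^2$ for some $c\ge0$.
\end{theorem}

\begin{proof}
If $n>m$, every matrix has rank less than $n$, so $G=0$ by Lemma~\ref{lem:rank}. If $n<m$, apply this to $F\mapsto G(F^{\T})$.

If $n=m$, the factor $L$ of Lemma~\ref{lem:divide} is zero or has degree $k-2n$. So $L=0$ when $k<2n$, and $L$ is affine when $k\le2n+1$. In the latter case, take a distribution $F$ with $\det F\ne0$. Then $L$ is constant on the row and column permutations of $F$, and their average is the uniform distribution $U$. Thus $G(F)=L(U)\det(F)^2$, as in Theorem~\ref{thm:unique}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

The uniqueness of DMI reduces to a fact about one variable: a non-negative polynomial cannot have a simple root in the interior of its domain. One only has to restrict the mutual information to suitable lines. We used segments between zeros for the three-sample bound, lines of fixed marginals for binary uniqueness, and the lines $F+tI$ for larger alphabets.

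Our arguments do not say which factors $L$ of degree two or more yield mutual informations. Describing them would identify all the choices open to a designer with $2n+2$ or more samples.

\appendix

\section{Omitted Proof from Section~\ref{sec:large}}\label{app:omitted}

The following argument is that of \citet[Section~3]{K-26}, condensed for polynomials.

\begin{proof}[Proof of Lemma~\ref{lem:zero-row}]
Write $\nabla_iG$ for the gradient of $G$ in the entries of row $i$. First let $F$ have last row zero and all other entries positive. Fix $i<n$ and let $f$ be row $i$ of $F$. For a vector $u$ with $0\le u\le f$, let $F[u]$ be $F$ with rows $i$ and $n$ replaced by $f-u$ and $u$.

Merging report $n$ into report $i$ garbles $F[u]$ into $F$, so $G(F[u])\ge G(F)$. For $0<\lambda<1$, reporting $n$ in place of $i$ with probability $\lambda$ garbles $F$ into $F[\lambda f]$, so equality holds at $u=\lambda f$. This point is an interior minimum of $u\mapsto G(F[u])$, and hence $\nabla_iG=\nabla_nG$ at $F[\lambda f]$. Letting $\lambda\to0$ gives the same identity at $F$. By continuity,
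\[
\nabla_1G=\dots=\nabla_nG
\]
at every non-negative matrix whose last row is zero. At such a matrix, $G$ therefore has zero derivative in every direction whose columns sum to zero.

Now take any non-negative $F$ whose last row is zero. Let $F'$ have the column sums of $F$ as its first row and zeros elsewhere. The segment from $F$ to $F'$ consists of non-negative matrices with last row zero, and the columns of $F'-F$ sum to zero. So $G(F)=G(F')$, and $G(F')=0$ because $F'$ has rank at most one.
\end{proof}

\end{document}
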